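\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\def\ZZ{{\mathbf Z}}
\def\AAA{{\mathbf A}}
\def\RR{{\mathbf R}}
\def\QQ{{\mathbf Q}}
\def\cO{\mathcal{O}}
\def\cV{\mathcal{V}}
\def\cL{\mathcal{L}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\def\frc{\mathfrak{c}}
\def\frm{\mathfrak{m}}
\def\frn{\mathfrak{n}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dv}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

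\title[Divisors computing minimal log discrepancies]{Bounds of optimal order for divisors computing minimal log discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Musta\c{t}\u{a} and Nakamura showed that on a fixed klt germ $(X,x)$, minimal log discrepancies are computed by divisors along which the ideal of $x$ has order bounded in terms of the exponents. We prove an explicit version of this theorem for rational exponents. If the germ has dimension $n$ and multiplicity $d$, and $r\geq 2$ is a common denominator for $K_X$ and the exponents, the bound is $d(4^nd^3r)^{2^{n-1}-1}$. When the minimal log discrepancy is not positive, we also find a computing divisor of discrepancy $O(r^{2^n-2})$, and of discrepancy $O(r^{2^{n-1}-1})$ when it is zero. These powers of $r$ are optimal in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Shokurov's approach to the termination of flips \cite{Sho} rests on two conjectures about minimal log discrepancies, one of which is the ascending chain condition (ACC). On a fixed germ, Musta\c{t}\u{a} and Nakamura \cite{MN} reduced this condition to a statement on the size of the divisors that compute the invariant, and they proved a weak form of that statement. Their proof is by contradiction and uses generic limits of ideals, so it gives no estimate. The purpose of this paper is to obtain explicit bounds, with the correct order of growth, in all dimensions.

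We first fix some notation. The ground field $k$ is algebraically closed, of characteristic $0$. Let $X$ be a klt variety and let $x\in X$ be a closed point, with ideal $\frm_x$. For an $\RR$-ideal $\fra=\prod_j\fra_j^{\lambda_j}$ and a divisor $E$ over $X$ with discrepancy $k_E$, we put $a_E(X,\fra)=k_E+1-\ord_E(\fra)$. The infimum of these numbers over the divisors with center $x$ is $\mld_x(X,\fra)$. Such a divisor \emph{computes} $\mld_x(X,\fra)$ if it attains the infimum, or if $a_E(X,\fra)<0$.

Suppose that $(X,x)$ is fixed and that the exponents $\lambda_j$ lie in a fixed finite set. Conjecture~1.1 in \cite{MN} predicts that $\mld_x(X,\fra)$ is computed by a divisor with $k_E$ bounded. Theorem~1.2 there gives a bound $\ord_E(\frm_x)\leq\ell$, valid for every computing divisor if $\mld_x(X,\fra)>0$, and for some computing divisor otherwise. Our main result is the following.

\begin{theorem}\label{thm_main}
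Let $X$ be a klt variety of dimension $n\geq 2$ and let $x\in X$ be a point of multiplicity $d$. Let $r\geq 2$ be an integer such that $rK_X$ is Cartier at $x$, and put
$$N=d\,(4^nd^3r)^{2^{n-1}-1}.$$
For every $\RR$-ideal $\fra$ on $X$ with exponents in $\frac1r\ZZ$, the following hold:
\begin{enumerate}
\item[i)] If $\mld_x(X,\fra)>0$, then every divisor $E$ computing it has $\ord_E(\frm_x)\leq N$.
\item[ii)] If $\mld_x(X,\fra)\leq 0$, then some divisor $E$ computing it has
$$\ord_E(\frm_x)\leq N\quad\text{and}\quad k_E+1\leq (n+1)N^2.$$
\item[iii)] If $\mld_x(X,\fra)=0$, then some divisor $E$ computing it has $k_E+1\leq nN$.
\end{enumerate}
\end{theorem}

The germ enters only through its dimension, multiplicity and index. For example, one bound serves for all klt hypersurface singularities of dimension $n$, since these have $d\leq n$. For fixed $n$ and $d$, the numbers $N$ and $N^2$ grow like $r^{2^{n-1}-1}$ and $r^{2^n-2}$. These powers cannot be lowered.

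\begin{theorem}\label{thm_sharp}
For all $n,r\geq 2$, there are $\RR$-ideals $\fra_+$, $\fra_-$, $\fra_0$ on $\AAA^n$, with exponent $1/r$, whose minimal log discrepancies at the origin are $1/r$, $-\infty$, $0$, respectively, and such that:
\begin{enumerate}
\item[i)] Some computing divisor for $\fra_+$ has $\ord_E(\frm_0)\geq r^{2^{n-1}-1}$.
\item[ii)] Every computing divisor for $\fra_-$ has $\ord_E(\frm_0)\geq r^{2^{n-1}-1}$ and $k_E+1\geq r^{2^n-2}$.
\item[iii)] Every computing divisor for $\fra_0$ has $k_E+1\geq r^{2^{n-1}-1}$.
\end{enumerate}
\end{theorem}

The proof also gives effective tests for log canonicity. The last one below makes \cite[Proposition~3.4]{MN} explicit.

\begin{corollary}\label{cor_main}
In the setting of Theorem~\ref{thm_main}, put $s=nrN+1$.
\begin{enumerate}
\item[i)] The pair $(X,\prod_j\fra_j^{\lambda_j})$ is log canonical at $x$ if and only if $(X,\prod_j(\fra_j+\frm_x^s)^{\lambda_j})$ is.
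\item[ii)] If $\lct_x(X,\fra)<1$, then $\lct_x(X,\fra)\leq 1-\frac{1}{sN}$.
\item[iii)] Suppose that $X$ is smooth, that $Y\subset X$ is defined by a nonzero ideal $\frb$, and that $q\in\frac1r\ZZ$ is positive. Then $(X,\frb^q)$ is log canonical if and only if the jet schemes of $Y$ satisfy $\dim Y_m\leq (m+1)(n-q)$ for all $m\leq (n+1)N^2/q$.
\end{enumerate}
\end{corollary}

Our results have two limitations. We do not treat irrational exponents. We also obtain no bound for $k_E$ when $\mld_x(X,\fra)>0$, so Theorem~\ref{thm_main} gives the effective form of the conjecture of \cite{MN} only when the minimal log discrepancy is not positive.

Let us compare with earlier work. The conjecture was proved in dimension two in \cite{MN} and in dimension three by Kawakita \cite{Kaw1,Kaw2}, who also uses generic limits. On smooth surfaces, Han and Luo \cite{HL} gave an explicit bound for $k_E$, and Chen \cite{Che1} found the optimal one, which has order $r^2$ for the exponents considered here. Part i) of Theorem~\ref{thm_main} is related to a conjecture of Birkar and Shokurov on the log canonical thresholds of Cartier divisors through a point. For $\epsilon$-log canonical pairs, a lower bound depending only on $n$ and $\epsilon$ is given in \cite{OAI}. Effective results in the toric case are due to Ambro \cite{Amb2} and Chen \cite{Che2}. Our examples use the Sylvester-type sequences familiar from toric geometry (see \cite{Amb1}), and for $n=2$ the example $\fra_-$ appears in \cite{Che1}.

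The idea of the proof is to regard $\ord_E(\frm_x)$ as the ramification index of $E$ over a general coordinate line. We minimize the log discrepancy over a valued base field and move the remaining coordinates into the base one at a time. Each step changes the bound for the index from $M$ to a constant times $rM^2$. A squaring recursion arising from successive projections, with discriminants and resultants as the tools, also occurs in \cite[\S 4.4]{BDY}. In our situation the ideals have unbounded degree, and the main point is to bound the constant nevertheless. We do this with a version of the Koll\'ar--Shokurov connectedness argument that counts sections. The minimization over a valued field is modeled on the weight functions of \cite{MNi}.

In \S 2 we recall what we need about valuations. We set up the relative problem and prove the counting result in \S 3, and we bound the ramification index in \S 4. Theorem~\ref{thm_main} and Corollary~\ref{cor_main} are proved in \S 5, and Theorem~\ref{thm_sharp} in \S 6.

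\section{Valuations of higher rank: definitions and basic facts}

We will perturb valuations by infinitesimal amounts. Let $\Gamma=\QQ(\epsilon_1,\epsilon_2,\ldots)$ be the ordered field in which each $\epsilon_i$ is positive and smaller than all positive elements of $\QQ(\epsilon_1,\ldots,\epsilon_{i-1})$. If $\Lambda\subset\Gamma$ is a finite-dimensional $\QQ$-subspace, an \emph{infinitesimal} for $\Lambda$ is an element $\epsilon=\epsilon_i$ with $i\gg0$. The projection $\pr\colon\Lambda\oplus\QQ\epsilon\to\Lambda$ then preserves weak inequalities.

A \emph{polyhedron over} $\Lambda$ is a subset of some $\Gamma^p$ given by finitely many weak linear inequalities, with rational coefficients and constant terms in $\Lambda$. By Fourier--Motzkin elimination, its image under a rational linear map is again a polyhedron over $\Lambda$. If it is nonempty, a rational linear function bounded below on it attains its minimum at a point of $\Lambda^p$. More generally, a first-order statement about such inequalities holds over $\Gamma$ if and only if it holds over any given nonzero $\QQ$-subspace containing the constants.

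Let $F$ be a finitely generated extension of $k$. By a \emph{valuation} of $F$ we always mean a $\Gamma$-valued valuation $v$, trivial on $k$, for which equality holds in Abhyankar's inequality. We write $\Gamma_v$ for its value group. This class is preserved by restriction to subfields and by finite extensions. By \cite[Theorem~1.1]{KK}, such a $v$ is monomial with respect to a regular system of parameters at a smooth point of some model of $F$. One may arrange that the weights form a basis of $\Gamma_v$, and that finitely many given functions are Laurent monomials times units.

Fix a nonzero rational $r$-canonical form $\omega$ on $F$. Let $Y$ be a smooth model of $F$ and let $D=\sum D_i$ be a simple normal crossing divisor containing the support of $\dv(\omega)$. The monomial valuation with weights $\alpha_i\geq0$ at the generic point of a stratum of $D$ has \emph{log discrepancy}
$$A(v)=\sum_i\alpha_i\Big(1+\frac1r\ord_{D_i}(\omega)\Big).$$
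If $\omega$ generates $\cO_X(rK_X)$, then $A(\ord_E)=k_E+1$. We use the following facts.

\begin{enumerate}
\item[(V1)] $A(v)$ is independent of the model and does not change under finite extensions of $F$. We have $rA(v)\in\Gamma_v$.
\item[(V2)] If $v$ has a center on $Y$, its \emph{retraction} $v'$ is the monomial valuation with weights $v(D_i)$ at the smallest stratum containing that center. We have $0\leq v'\leq v$ on the local ring of the center, and $A(v')\leq A(v)$, with equality only if $v'=v$.
\item[(V3)] If $\Gamma_v\subset\Lambda\oplus\QQ\epsilon$, with $\epsilon$ an infinitesimal for $\Lambda$, then $\pr\circ v$ is a valuation and $A(\pr\circ v)=\pr(A(v))$.
\end{enumerate}
For real weights, (V1) and (V2) are standard; see \cite{JM}. Once $v$ is written as a monomial valuation on a higher model, they become identities and inequalities between rational piecewise linear functions of the weights, and so they hold for weights in $\Gamma$. For (V3), apply $\pr$ to the weights.

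Finally, let $\nu$ be a valuation of a field $K$, let $c\in K$ and let $e\in\Gamma$. The \emph{Gauss valuation} of $K(y)$ with center $c$ and radius $e$ is given by
$$\sum_l a_l(y-c)^l\longmapsto\min_l\{\nu(a_l)+le\}.$$
If $e\notin\QQ\Gamma_\nu$, it is the only extension of $\nu$ taking the value $e$ on $y-c$.

\section{The relative problem: counting with a vanishing theorem}

Let $(X,x)$, $n$, $d$, $r$ be as in Theorem~\ref{thm_main} and write $\frm=\frm_x$. We may assume that $X=\Spec R$ and that $\cO_X(rK_X)$ has a generator $\omega_X$. Let $x_1,\ldots,x_n$ be general linear combinations of generators of $\frm$. They generate a reduction of $\frm$ at $x$. Since $X$ is Cohen--Macaulay, the ring $\cO_{X,x}/(x_1,\ldots,x_n)$ has length $d$. After shrinking $X$, the map $(x_1,\ldots,x_n)\colon X\to\AAA^n$ is flat and quasi-finite, and $x$ is the only point over the origin. For every $J\subsetneq\{1,\ldots,n\}$, the scheme defined by $(x_j)_{j\in J}$ is reduced: this holds away from $x$ by Bertini's theorem, and the scheme is Cohen--Macaulay of positive dimension.

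Let $z$ be a new variable. In this section and the next, we fix an ideal $\frc\subset R[z]$ that contains $zx_1^L$ for some $L\geq0$.

A \emph{base} consists of a set $J\subseteq\{1,\ldots,n\}$ containing $1$, a finite extension $K$ of $k(z,x_j\mid j\in J)$, and a valuation $\nu$ of $K$ with $\nu(z)\geq0$ and $\nu(x_j)>0$ for $j\in J$. Put
$$X_K=X\times_{\AAA^J}\Spec K=\Spec R_K.$$
This is a klt scheme of dimension $n-|J|$, possibly disconnected. Let $\cV=\cV(K,\nu)$ be the set of valuations of the function fields of its components that extend $\nu$ and are nonnegative on $R$. These fields are finite over $k(X)(z)$. We define $A(v)$ using the form $\omega_X\otimes(dz/z)^{\otimes r}$, and $A(\nu)$ using the $r$-th power of $\frac{dz}{z}\wedge\bigwedge_{j\in J}dx_j$. The function to be minimized is
$$h(v)=A(v)-\frac1r\,v(\frc).$$
It is bounded below on $\cV$ by $-\nu(zx_1^L)/r$, and $rh(v)\in\Gamma_v$. If $(K',\nu')$ is a finite extension of $(K,\nu)$, then $A(\nu')=A(\nu)$, and the restriction map $\cV(K',\nu')\to\cV(K,\nu)$ is surjective and preserves $h$.

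Write $\nu$ as a monomial valuation at a point $\zeta$ of a smooth affine model $Z$ of $K$, with parameters $u_1,\ldots,u_p$ and weights $w=(w_1,\ldots,w_p)$ forming a basis of $\Gamma_\nu$. We choose $Z$ so that $z$ and the $x_j$, for $j\in J$, are regular, and the form defining $A(\nu)$ has divisor supported on $u_1\cdots u_p=0$. Any other weights $w'\in\Gamma_{>0}^p$ define a base $(K,\nu_{w'})$, and $A(\nu_{w'})$ is linear in $w'$.

\begin{lemma}\label{lem_poly}
Let $\Phi$ be a finite set of invertible rational functions on $X_K$, containing $u_1,\ldots,u_p$. There are finitely many closed cones of monomial valuations, on each of which $h$ and the functions $v\mapsto v(f)$, for $f\in\Phi$, are rational linear, with the following property. For $w'\in\Gamma_{>0}^p$, let $\Delta(w')$ be the set of points of these cones with $v(u_i)=w'_i$ for all $i$. Then $\Delta(w')\subseteq\cV(K,\nu_{w'})$. Moreover, for every $v\in\cV(K,\nu_{w'})\smallsetminus\Delta(w')$, some $v'\in\Delta(w')$ agrees with $v$ on $\Phi$ and has $h(v')<h(v)$.
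\end{lemma}

\begin{proof}
Take a log resolution $(Y,D)$ of $X\times_{\AAA^J}Z$ that also resolves $\frc$, the form defining $A$, and the divisors of the functions in $\Phi$. Let $W$ be a stratum, with local equations $y_1,\ldots,y_l$. A monomial valuation with positive weights at $W$ restricts to a monomial valuation centered at $\zeta$ if and only if the following holds: the generic point of $W$ maps to $\zeta$, and the initial forms of the $u_i$ in $k(W)[y_1,\ldots,y_l]$ are algebraically independent over $k(\zeta)$. Since the $u_i$ are monomials times units, this condition does not involve the weights. We keep the cones of the strata that satisfy it. The inclusion $\Delta(w')\subseteq\cV(K,\nu_{w'})$ follows, by continuity for the boundary points of the cones.

Given $v\in\cV(K,\nu_{w'})$, let $v'$ be its retraction. On $\cO_{Z,\zeta}$ we have $0\leq v'\leq\nu_{w'}$. We also have $v'\geq\nu_{w'}$ there, because $v'(u_i)=w'_i$. Thus $v'\in\Delta(w')$, and we conclude by (V2).
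\end{proof}

In particular, minimizing $h$ under finitely many weak inequalities on values of functions is a problem about a finite union of polyhedra.

\begin{definition}\label{def_well}
Let $c=(c_j)_{j\notin J}$ be elements of $K$ with $\nu(c_j)>0$, and let $\rho\in\QQ\Gamma_\nu$ be positive. The corresponding \emph{polydisc} is
$$P(c,\rho)=\{v\in\cV\mid v(x_j-c_j)\geq\rho\ \text{for all}\ j\notin J\}.$$
Suppose that it is nonempty, and let $\mu\in\QQ\Gamma_\nu$ be the minimum of $h$ on it. The valuations attaining $\mu$ are its \emph{minimizers}. We call $P(c,\rho)$ a \emph{well} if every minimizer has $v(x_j-c_j)>\rho$ for all $j\notin J$, and
\begin{equation}\label{eq_well}
A(\nu)-\mu<(|J|+1)\rho.
\end{equation}
\end{definition}

Every valuation in a polydisc has center $x$ on $X$. A well remains a well after a finite extension of $(K,\nu)$.

Let $f_1,\ldots,f_b$ and $g$ be invertible rational functions on $X_K$, with $g$ integral over $K[f_1,\ldots,f_b]$, and put $U=\{v\in\cV\mid v(f_a)\geq0\ \text{for all}\ a\}$. We say that $(U,g)$ is \emph{admissible at level} $\mu$ if $h(v)+v(g)\geq\mu$ for all $v\in U$, with strict inequality whenever some $v(f_a)$ is zero. The next lemma produces a regular function that is close to $g$ where equality holds, and close to $0$ outside $U$.

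\begin{lemma}\label{lem_cousin}
Suppose that $\Gamma_\nu=\ZZ$ and that $(U,g)$ is admissible at level $\mu\in\QQ$. Then there is $G\in R_K$ such that:
\begin{enumerate}
\item[i)] $h(v)+v(G-g)>\mu$ for every $v\in U$ with $h(v)+v(g)=\mu$.
\item[ii)] $h(v)+v(G)>\mu$ for every $v\in\cV\smallsetminus U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The valuation ring $O$ of $\nu$ is a discrete valuation ring essentially of finite type over $k$. Let $\varpi$ be a uniformizer and put $X_O=X\times_{\AAA^J}\Spec O$. Choose a projective log resolution $Y\to X_O$, with $\frc\cO_Y=\cO_Y(-C)$. We require its simple normal crossing divisor $D=\sum D_i$ to contain the special fiber, $C$, and the divisors of the $f_a$, of $g$, and of the form defining $A$. We also require that the zeros and the poles of each $f_a$ are disjoint. Put
$$\beta_i=A(\ord_{D_i})-\frac1r\ord_{D_i}(\frc)-\mu\ord_{D_i}(\varpi),\qquad B=\sum_i(1-\beta_i)D_i,$$
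and $\cL=\cO_Y(-\lfloor B\rfloor)$. We have $-\lfloor B\rfloor\sim_{\QQ}K_Y+\{B\}-\frac1rC$. Since $-C$ is relatively nef, the map $Y\to X_O$ is birational, and $X_O$ is affine, relative Kawamata--Viehweg vanishing \cite[Corollary~2.68]{KM} gives $H^1(Y,\cL)=0$.

The local sections of $\cL$ are the functions $f$, regular off $D$, with $\ord_{D_i}(f)+\beta_i>0$ for all $i$. By (V2), every $v\in\cV$ satisfies
\begin{equation}\label{eq_retract}
h(v)-\mu\geq\sum_iv(D_i)\beta_i.
\end{equation}
Hence $h(v)+v(f)>\mu$ whenever $f$ is a section of $\cL$ near the center of $v$.

Suppose that $\ord_{D_i}(f_a)\geq0$ for all $a$. If $D_i$ lies in the special fiber, then a multiple of $\ord_{D_i}$ lies in $U$, so $\ord_{D_i}(g)+\beta_i\geq0$. Otherwise $\ord_{D_i}(g)\geq0$ by integrality, and $\beta_i>0$ because $X_K$ is klt and $\frc R_K=R_K$. Let $S$ be the union of those $D_i$ for which $\ord_{D_i}(f_a)\geq 0$ for all $a$ and $\ord_{D_i}(g)+\beta_i=0$. It lies in the special fiber. By admissibility, every $f_a$ vanishes along $S$, and is therefore regular near $S$.

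Let $Y_1$ be the complement of the components of $D$ that do not meet $S$, and let $Y_2=Y\smallsetminus S$. The previous paragraph shows that $g$ is a section of $\cL$ on $Y_1\cap Y_2$. Since $H^1(Y,\cL)=0$, there is $G\in\cL(Y_2)$ with $G-g\in\cL(Y_1)$. On the generic fiber, $G$ has poles only along exceptional divisors, so $G\in R_K$.

A valuation in $\cV$ centered on $S$ lies in $U$, which gives ii). If $v$ is as in i), then $v(f_a)>0$ for all $a$, so the $f_a$ are regular at the center of $v$. By \eqref{eq_retract} we have $\sum_iv(D_i)(\ord_{D_i}(g)+\beta_i)\leq0$, and every term is nonnegative. The center of $v$ thus lies on $S\subseteq Y_1$, which gives i).
\end{proof}

We put $\kappa=2^{n-1}d$. It is essential that the following bound is independent of $r$ and $\frc$.

\begin{proposition}\label{prop_count}
Let $P=P(c,\rho)$ be a well with minimum $\mu$, over a base with $|J|<n$. Let $(U_l,g_l)$, for $1\leq l\leq m$, be admissible at level $\mu$, with $U_l\subseteq P$. Then $m\leq\kappa$ in each of the following cases:
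\begin{enumerate}
\item[a)] The $U_l$ are pairwise disjoint, each contains a minimizer $v_l$, and all $g_l=1$.
\item[b)] The $U_l$ all contain one minimizer $v_*$, and the $g_l$ are distinct integral powers of a function $t$ such that $v_*(t)=0$ and the residue of $t$ is transcendental over the residue field of $\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first reduce to the case $\Gamma_\nu=\ZZ$. Choose $Z$ so that the $c_j$ are regular at $\zeta$, and apply Lemma~\ref{lem_poly} to a set containing all the functions that occur. The minimizers lie in $\Delta(w)$. Write $\mu$ and $\rho$ as rational linear forms in $w$. In case b), the transcendence condition says that the initial forms of $t,u_1,\ldots,u_p$ are algebraically independent over $k(\zeta)$. This depends only on the open cone containing $v_*$, and for any weights in that cone giving $t$ the value $0$, it implies the transcendence condition.

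By Lemma~\ref{lem_poly}, the hypotheses therefore follow from a homogeneous first-order statement about linear inequalities, which is true for the weights $w$. It is then true for some primitive vector in $\ZZ_{>0}^p$, and we replace $w$ by that vector. We may also take the $v_l$, or $v_*$, to have rational values. We call them the test valuations.

Let $O$, $\varpi$ and $X_O=\Spec R_O$ be as in the proof of Lemma~\ref{lem_cousin}, and let $G_1,\ldots,G_m$ be the functions given by that lemma. The special fiber of $X_O$ is obtained from the scheme $(x_j=0)_{j\in J}$ by a field extension, so it is reduced. Let $u\in\cV$ be the order of vanishing along one of its components. The map $X\to\AAA^J$ is smooth at the center of $u$, hence $h(u)\leq A(u)=A(\nu)$. This center is not $x$, so $u\notin P$. By Lemma~\ref{lem_cousin} and \eqref{eq_well},
$$u(G_l)>\mu-A(\nu)>-(|J|+1)\rho.$$
As the special fiber is reduced, there is an integer $a$ with $0\leq a<(|J|+1)\rho$ such that $\varpi^aG_l\in R_O$ for all $l$.

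Choose $M$ such that $Mv(\frm)>a$ for all test valuations, and let $\frn\subset R_O$ be generated by the $x_j-c_j$, for $j\notin J$. By Nakayama's lemma, $R/\frm^M$ is generated by $d$ elements over $k[x_1,\ldots,x_n]$. There are $\binom{n}{|J|}$ monomials of degree at most $|J|$ in $n-|J|$ variables. Hence the $O$-module
$$R_O/(\frn^{|J|+1}+\frm^MR_O)$$
is generated by $d\binom{n}{|J|}\leq\kappa$ elements.

If $m>\kappa$, there are thus $b_1,\ldots,b_m\in O$, one of them a unit, such that $\varpi^a\sum b_lG_l$ is zero in this module. It follows that $v(\sum b_lG_l)>0$ for every test valuation $v$. In case a), we have $v_l(G_l-1)>0$ and $v_l(G_{l'})>0$ for $l'\neq l$, so no $b_l$ is a unit. In case b), we have $v_*(G_l-g_l)>0$ for all $l$, so $v_*(\sum b_lg_l)>0$, against the transcendence of the residue of $t$. Both cases give a contradiction.
\end{proof}

\section{Eliminating a coordinate: bounding the ramification index}

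Define $N_0=d$ and $N_i=\kappa(\kappa+1)rN_{i-1}^2$ for $i\geq1$. Since $\kappa(\kappa+1)\leq4^nd^2$, we have $N_i\leq d(4^nd^3r)^{2^i-1}$. In particular, $N_{n-1}\leq N$.

\begin{theorem}\label{thm_index}
Every well over a base with $|J|=n-i$ has a minimizer $v$ such that $[\Gamma_v:\Gamma_\nu]\leq N_i$.
\end{theorem}

\begin{proof}
We use induction on $i$. Suppose that $i=0$. The henselization of $\cO_{X,x}$ is finite of degree $d$ over that of $\cO_{\AAA^n,0}$. Every $v\in\cV$ has center $x$, so the henselization of its field has degree at most $d$ over that of $K$. Hence $[\Gamma_v:\Gamma_\nu]\leq d$.

Suppose now that $i\geq1$, and let $P=P(c,\rho)$ be a well with minimum $\mu$. Put $\Lambda=\QQ\Gamma_\nu$, and fix an infinitesimal $\epsilon$ for $\Lambda$.

\smallskip
\noindent{\bf Step 1. A smaller polydisc.}
Choose a minimizer $v_0$ with values in $\Lambda$. For $j\notin J$, equality in Abhyankar's inequality shows that some element of $K(x_j)$ has a residue that is transcendental over the residue field of $\nu$. Factor this element over $\overline K$ and rescale the linear factors to have value $0$. One of them has transcendental residue. We thus obtain a finite Galois extension $(K_1,\nu_1)$ and a lift of $v_0$ that restricts to a Gauss valuation on each $K_1(x_j)$. Let $c'_j$ be its center. Since $v_0(x_j-c_j)>\rho$, we have $\nu_1(c'_j-c_j)>\rho$.

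We work over $K_1$ and put $\phi(v)=\min_{j\notin J}v(x_j-c'_j)$. The values of $\phi$ on the minimizers are larger than $\rho$, and they form a finite union of closed intervals defined over $\Lambda$. Let $e$ be the left endpoint of the maximal interval containing $\phi(v_0)$. For small positive $\eta\in\Lambda$, the polydisc
$$P'=P(c',e-\eta)$$
is contained in $P$, the minimum of $h$ on it is $\mu$, and all its minimizers have $\phi\geq e$.

We claim that for some $j\notin J$, some minimizer $v_*\in P'$ restricts on $K_1(x_j)$ to the Gauss valuation with center $c'_j$ and radius $e$. If $e=\phi(v_0)$, we take $v_*=v_0$. Otherwise there is a minimizer $v$ with values in $\Lambda\oplus\QQ\epsilon$ and with $\phi(v)=e+\epsilon$. For some $j$ we have $v(x_j-c'_j)=e+\epsilon\notin\Lambda$, so $v$ restricts to the Gauss valuation of that radius. We then take $v_*=\pr\circ v$. From now on $j$ denotes this index.

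\smallskip
\noindent{\bf Step 2. Descending the center.}
The decomposition group $\mathcal G$ of $\nu_1$ over $K$ acts on $\cV(K_1,\nu_1)$, preserving $h$ and $P$. Let $\mathcal H$ be the subgroup of those $\tau$ with $\nu_1(\tau c'_l-c'_l)\geq e$ for all $l\notin J$. If $\eta$ is small, the translates of $P'$ are $[\mathcal G:\mathcal H]$ pairwise disjoint polydiscs in $P$. Each of them, together with the function $1$, is admissible at level $\mu$. Proposition~\ref{prop_count}~a) gives $[\mathcal G:\mathcal H]\leq\kappa$.

The residue characteristic is $0$, so the average of $c'$ over $\mathcal H$ differs from $c'$ by elements of value at least $e$. We may therefore assume that $c'$ is defined over $K_1^{\mathcal H}$. The field $K_1^{\mathcal G}$ has the same value group as $K$, so the value group of $K_1^{\mathcal H}$ contains $\Gamma_\nu$ with index at most $\kappa$. We replace $K$ by $K_1^{\mathcal H}$, and restrict $P'$ and $v_*$ accordingly. It is now enough to find a minimizer $v\in P'$ with
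\begin{equation}\label{eq_goal}
[\Gamma_v:\Gamma_\nu]\leq(\kappa+1)rN_{i-1}^2.
\end{equation}

\smallskip
\noindent{\bf Step 3. The two slopes.}
Put $y=x_j-c'_j$ and
$$H(\lambda)=\min\{h(v)\mid v\in P',\ v(y)=e+\lambda\}.$$
By Lemma~\ref{lem_poly}, the domain of $H$ is a finite union of intervals defined over $\Lambda$, on each of which $H$ is affine, with rational slope and constant term in $\Lambda$.

Let $q$ be the order of $e$ in $\Lambda/\Gamma_\nu$, and choose $b\in K$ with $\nu(b)=qe$. The residue of $y^q/b$ at $v_*$ is transcendental over the residue field of $\nu$. Compose $v_*$ with a divisorial valuation of its residue field, trivial on the residue field of $\nu$, at which this residue has a zero, respectively a pole. After scaling the second valuation, we get valuations $v$ extending $\nu$, with values in $\Lambda\oplus\QQ\epsilon$, such that $\pr\circ v=v_*$ and $v(y)=e\pm\epsilon$. They have center $x$ and lie in $P'$. By (V3), $H(\pm\epsilon)$ is defined and lies in $\mu+\QQ\epsilon$. Hence there are $\sigma_\pm\in\QQ$ and a positive $\eta'\in\Lambda$ such that
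$$H(\pm\lambda)=\mu+\sigma_\pm\lambda\quad\text{for}\quad0\leq\lambda\leq\eta'.$$
We have $\sigma_+\geq0$. We also have $\sigma_->0$, since every minimizer of $P'$ has $v(y)\geq e$.

We claim that
\begin{equation}\label{eq_slopes}
0<\sigma_++\sigma_-\leq\kappa+1.
\end{equation}
The function $H$ is not affected by finite extensions of $K$, so to prove this we may assume that $b^{1/q}\in K$. Put $t=y/b^{1/q}$ and $U=\{v\in P'\mid-\eta'\leq v(t)\leq\eta'\}$. Let $l$ be an integer with $-\sigma_+<l<\sigma_-$. For $v\in U$ we have
$$h(v)+v(t^l)\geq H(v(t))+l\,v(t)\geq\mu,$$
and equality holds throughout only if $v(t)=0$ and $v$ is a minimizer. The functions defining $U$ include constant multiples of a positive and of a negative power of $t$, so $t^l$ satisfies the integrality condition. Thus $(U,t^l)$ is admissible at level $\mu$. By Proposition~\ref{prop_count}~b), there are at most $\kappa$ such integers $l$. This proves \eqref{eq_slopes}.

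\smallskip
\noindent{\bf Step 4. Applying the induction hypothesis.}
Let $\nu_\pm$ be the Gauss valuations of $K(x_j)$ with center $c'_j$ and radius $e\pm\epsilon$. They define bases with index set $J\cup\{j\}$, and
$$\cV(K(x_j),\nu_\pm)=\{v\in\cV(K,\nu)\mid v(y)=e\pm\epsilon\},\qquad A(\nu_\pm)=A(\nu)+e\pm\epsilon.$$
The intersections of $P'$ with these two sets are polydiscs $P_\pm$ of radius $e-\eta$, on which $h$ has minimum $\mu+\sigma_\pm\epsilon$.

Let us check that they are wells. The minimum of $h$ on $\{v\in P'\mid\phi(v)=e-\eta\}$, if this set is nonempty, is an element of $\Lambda$ larger than $\mu$. It is therefore larger than $\mu+\sigma_\pm\epsilon$, which gives the first condition. Since $e>\rho$, for small $\eta$ we have
$$A(\nu)+e-\mu<(|J|+1)\rho+e<(|J|+2)(e-\eta),$$
which gives \eqref{eq_well}. By induction, there are $v_\pm\in P_\pm$ with
$$h(v_\pm)=\mu+\sigma_\pm\epsilon\quad\text{and}\quad[\Gamma_{v_\pm}:\Gamma_{\nu_\pm}]\leq N_{i-1}.$$

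\smallskip
\noindent{\bf Step 5. The denominator of the radius.}
We have $\Gamma_{\nu_\pm}=\Gamma_\nu+\ZZ(e\pm\epsilon)$. Its image under $\pr$ is $\Gamma_\nu+\ZZ e$, and its intersection with $\QQ\epsilon$ is $q\ZZ\epsilon$. Define positive integers $a_\pm$ and $b_\pm$ by
$$a_\pm=[\pr(\Gamma_{v_\pm}):\Gamma_\nu+\ZZ e],\qquad\Gamma_{v_\pm}\cap\QQ\epsilon=\frac{q}{b_\pm}\ZZ\epsilon.$$
Then $a_\pm b_\pm=[\Gamma_{v_\pm}:\Gamma_{\nu_\pm}]\leq N_{i-1}$.

Since $r\mu=\pr(rh(v_+))$ lies in $\pr(\Gamma_{v_+})$, we can write $a_+r\mu=\gamma+le$, with $\gamma\in\Gamma_\nu$ and $l\in\ZZ$. For both signs, the element
$$a_+rh(v_\pm)-\gamma-l(e\pm\epsilon)=(a_+r\sigma_\pm\mp l)\epsilon$$
lies in $\Gamma_{v_\pm}$. Adding the two coefficients of $\epsilon$, we see that $a_+r(\sigma_++\sigma_-)$ is an integral multiple of $q/(b_+b_-)$. By \eqref{eq_slopes},
$$q\leq(\kappa+1)\,r\,a_+b_+b_-.$$
The valuation $\pr\circ v_-$ is a minimizer of $P'$, and its value group contains $\Gamma_\nu$ with index
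$$qa_-\leq(\kappa+1)\,r\,(a_+b_+)(a_-b_-)\leq(\kappa+1)rN_{i-1}^2.$$
This is \eqref{eq_goal}.
\end{proof}

\section{A proof of the main theorem}

Let $\fra=\prod_j\fra_j^{\lambda_j}$ have exponents in $\frac1r\ZZ$. Then $\frb=\prod_j\fra_j^{r\lambda_j}$ is an ideal, and $v(\fra)=v(\frb)/r$ for every $v$. Fix a log resolution $(Y,D)$ of $(X,\frb\cdot\frm)$, with $\frm\cO_Y=\cO_Y(-M)$. We choose the parameters in \S 3 so that the divisor of $x_1$ on $Y$ is $M+D_0$, where $D_0$ is smooth, has no common component with $D$, and $D+D_0$ has simple normal crossings. This is possible by Bertini's theorem.

For $T\in\Gamma_{\geq0}$, define
$$\delta(T)=\min\Big\{A(v)-\frac1r\min\{v(\frb),T\}\ \Big|\ v\ \text{is centered at}\ x,\ v(\frm)=1\Big\},$$
where $v$ runs over valuations of $k(X)$. By (V2), it suffices to consider monomial valuations on $(Y,D)$. So the minimum exists, and $\delta$ is continuous and piecewise linear over $\QQ$, with slopes in $[-1/r,0]$.

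Consider an extension $v$ of the order of vanishing at $0\in\AAA^n$ that is centered at $x$. We have $v(\frm)=1$, and $A(v)\leq n$ because the ramification divisor of $X\to\AAA^n$ is effective. As in the case $i=0$ of Theorem~\ref{thm_index}, we have $[\Gamma_v:\ZZ]\leq d$. Therefore
\begin{equation}\label{eq_crude}
0<\delta(0)\leq n\quad\text{and}\quad\mld_x(X)\leq nd.
\end{equation}

\begin{proposition}\label{prop_T}
If $-\frac12\leq\delta(T)<\frac12$, then $\delta(T)$ is attained by a valuation whose values lie in a group containing $\ZZ+\ZZ T$ with index at most $N$.
\end{proposition}

\begin{proof}
We only need, and only treat, the case when $T$ is bounded above by an integer. Let $L$ be the integer with $L\leq T<L+1$ and put $\frc=\frb+z\frm^L$. Take $J=\{1\}$ and $K=k(z,x_1)$, and let $\nu$ be the monomial valuation with $\nu(x_1)=1$ and $\nu(z)=T-L$. Then $\Gamma_\nu=\ZZ+\ZZ T$ and $A(\nu)=1$.

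Let $v\in\cV$. Put $\theta=v(D_0)\in[0,1]$, and let $v'$ be the monomial valuation on $(Y,D)$ that has the same values as $v$ on the components of $D$. We have $v'(\frm)=v(\frm)=1-\theta$. By (V2) on $Y\times\AAA^1$, we have $A(v)\geq\theta+A(v')$. Moreover,
$$v(\frc)=\min\{v'(\frb),T-L\theta\}\leq\min\{v'(\frb),(1-\theta)T\}+\theta.$$
Since $r\geq2$, it follows that
$$h(v)\geq\frac{\theta}{2}+(1-\theta)\delta(T).$$
Thus $h(v)\geq\delta(T)$. If equality holds, then $\theta=0$ and $v'$ attains $\delta(T)$. Conversely, take a monomial valuation on $(Y,D)$ attaining $\delta(T)$. Its Gauss extension with value $T-L$ on $z$ lies in $\cV$ and has $h=\delta(T)$.

The minimum of $h$ on $\cV$ is therefore $\delta(T)$, and it is attained only where $v(\frm)=1$. As $A(\nu)-\delta(T)\leq\frac32<2\cdot\frac45$, the polydisc $P(0,\frac45)$ is a well. Theorem~\ref{thm_index} gives a minimizer $v$ with $[\Gamma_v:\Gamma_\nu]\leq N$, and the corresponding $v'$ has values in $\Gamma_v$.
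\end{proof}

Next we use the summation formula for multiplier ideals of Takagi \cite{Tak}, in the form given in \cite[Corollary~2]{JoM}: for nonzero ideals on a normal $\QQ$-Gorenstein variety,
$$\mathcal J\big((\frb_1+\frb_2)^\alpha\frb_3^\beta\big)=\sum_{\alpha_1+\alpha_2=\alpha}\mathcal J\big(\frb_1^{\alpha_1}\frb_2^{\alpha_2}\frb_3^\beta\big).$$
It is stated there over the complex numbers, and holds over $k$ by the Lefschetz principle.

\begin{lemma}\label{lem_convex}
The function $\delta$ is convex on the interval where it is nonnegative. If $(X,\fra)$ is not log canonical at $x$, then $\delta$ is strictly decreasing on that interval.
\end{lemma}

\begin{proof}
It suffices to consider rational $T$. Put $\lambda_0=\min\{1/r,\lct_x(X,\frb)\}$. For real $\lambda\in[0,\lambda_0]$, let $c(\lambda)\geq0$ be the largest number such that $(X,\frb^\lambda\frm^{c(\lambda)})$ is log canonical at $x$. Since a minimum is bounded above by a convex combination,
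\begin{equation}\label{eq_dual}
\delta(T)\geq c(\lambda)-T\Big(\frac1r-\lambda\Big).
\end{equation}

Suppose that $T=p/q>0$ and $\delta(T)\geq0$. Then $(X,(\frb^q+\frm^p)^{1/(qr)}\frm^{\delta(T)})$ is log canonical at $x$. If we multiply both exponents by $\theta\in(0,1)$, the multiplier ideal is trivial at $x$. Hence so is one of the summands in the summation formula. Letting $\theta$ tend to $1$, we get $\lambda\in[0,1/r]$ such that $(X,\frb^\lambda\frm^{T(1/r-\lambda)+\delta(T)})$ is log canonical at $x$. For this $\lambda$, equality holds in \eqref{eq_dual}. So on the given interval, $\delta$ is a maximum of affine functions of slope at most $\lambda_0-1/r$. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem_break}
Let $T_0>0$ be rational. Suppose that $0\leq\delta(T_0)<\frac12$ and that the slope of $\delta$ to the left of $T_0$ is nonzero. Then $T_0\leq nrN$. If $\delta(T_0)=0$, then there is also a divisor $E$ with center $x$ such that $a_E(X,\fra)\leq0$ and $k_E+1\leq nN$.
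\end{lemma}

\begin{proof}
Let $-\beta<0$ be the slope. By Lemma~\ref{lem_convex} and \eqref{eq_crude}, we have $\beta T_0\leq n$. Let $\epsilon$ be an infinitesimal for $\QQ$ and put $T=T_0-\epsilon$. Let $v$ and $G\supseteq\ZZ+\ZZ T$ be the valuation and the group given by Proposition~\ref{prop_T}, and let $m\leq N$ be the index. We have
$$r\delta(T_0)+r\beta\epsilon=r\delta(T)\in G.$$
Hence $mr\beta$ is a positive integer, and $T_0\leq n/\beta\leq nrN$.

Suppose that $\delta(T_0)=0$, and let $q$ be the denominator of $T_0$. We can write $\pr(G)=\frac1{qa}\ZZ$ and $G\cap\QQ\epsilon=\frac qb\ZZ\epsilon$, with $ab=m$. Since $r\beta\epsilon\in G$, we have $q\leq br\beta$. The valuation $\overline v=\pr\circ v$ satisfies $rA(\overline v)=\min\{\overline v(\frb),T_0\}$, and $qa\,\overline v$ is a positive integral multiple of some $\ord_E$. Thus $a_E(X,\fra)\leq0$ and
$$k_E+1\leq\frac{qaT_0}{r}\leq ab\beta T_0\leq nN.\qedhere$$
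\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We distinguish two cases.

\smallskip
\noindent{\bf Case 1.} The pair $(X,\fra)$ is not log canonical at $x$. Then $\delta(T)<0$ for large $T$. By Lemma~\ref{lem_convex}, the function $\delta$ has a unique zero $T_0$, and Lemma~\ref{lem_break} gives $T_0\leq nrN$. For $T=\lfloor T_0\rfloor+1$ we have $-1/r\leq\delta(T)<0$. By Proposition~\ref{prop_T}, there is a valuation $v$ centered at $x$ such that
\begin{equation}\label{eq_nonlc}
v(\frm)=1,\qquad[\Gamma_v:\ZZ]\leq N,\qquad rA(v)<\min\{v(\frb),\,nrN+1\}.
\end{equation}
We have $[\Gamma_v:\ZZ]\cdot v=\ord_E$ for a divisor $E$. This divisor satisfies $a_E(X,\fra)<0$, $\ord_E(\frm)\leq N$ and $k_E+1\leq(n+1)N^2$.

\smallskip
\noindent{\bf Case 2.} The pair $(X,\fra)$ is log canonical at $x$. For large $T$, the function $\delta$ is constant, with value
$$\delta_\infty=\min_E\frac{a_E(X,\fra)}{\ord_E(\frm)}\geq0,$$
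where $E$ runs over the divisors with center $x$. Note that $\delta_\infty=0$ if and only if $\mld_x(X,\fra)=0$. If $\delta_\infty\geq\frac12$, then by \eqref{eq_crude} every computing divisor $E$ has $\ord_E(\frm)\leq2\mld_x(X,\fra)\leq2nd\leq N$.

Suppose that $\delta_\infty<\frac12$, and let $T_0$ be the smallest number with $\delta(T_0)=\delta_\infty$. By Lemma~\ref{lem_break}, we have $T_0\leq nrN$. Proposition~\ref{prop_T}, with $T=nrN$, gives a valuation $v$ with $v(\frm)=1$ and $[\Gamma_v:\ZZ]\leq N$, such that $A(v)-v(\fra)\leq\delta_\infty$ and $A(v)\leq\delta_\infty+nN$. The corresponding divisor $F$ satisfies
$$a_F(X,\fra)=\delta_\infty\ord_F(\frm),\qquad\ord_F(\frm)\leq N,\qquad k_F+1\leq(n+1)N^2.$$

If $\delta_\infty=0$, then $F$ computes $\mld_x(X,\fra)$, which completes the proof of ii). In this case $T_0>0$, and the last assertion of Lemma~\ref{lem_break} gives iii). If $\delta_\infty>0$ and $E$ is any computing divisor, then
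$$\delta_\infty\ord_E(\frm)\leq a_E(X,\fra)\leq a_F(X,\fra)\leq\delta_\infty N,$$
which gives i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_main}]
Suppose that $(X,\fra)$ is not log canonical at $x$, and let $v$ be as in \eqref{eq_nonlc}. Since the $r\lambda_j$ are nonnegative integers,
$$\sum_jr\lambda_j\,v(\fra_j+\frm^s)\geq\min\{v(\frb),s\}>rA(v).$$
This gives one implication in i), and the other is clear. The numbers $\min\{v(\frb),s\}$ and $rA(v)$ lie in $\Gamma_v$, so they differ by at least $1/N$. Hence $\lct_x(X,\fra)\leq rA(v)/\min\{v(\frb),s\}\leq1-1/(sN)$, which is ii).

In iii), the inequalities hold for all $m$ if the pair is log canonical, by \cite[Corollary~3.2]{ELM}. Otherwise Theorem~\ref{thm_main} gives a divisor $E$ with $k_E+1<q\ord_E(\frb)$ and $k_E+1\leq(n+1)N^2$. We conclude as in \cite[Proposition~3.4]{MN}. Put $m=\lfloor(k_E+1)/q\rfloor$, so that $\ord_E(\frb)\geq m+1$. By \cite[Theorem~2.1]{ELM}, the arcs of order at least $m+1$ along $\frb$ have codimension at most $k_E+1<(m+1)q$. Therefore $\dim Y_m>(m+1)(n-q)$.
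\end{proof}

\section{Optimality of the exponents}

\begin{proof}[Proof of Theorem~\ref{thm_sharp}]
Put $u_1=r$ and $u_{j+1}=u_j(u_j+1)$. Then
$$u_n=r\prod_{j<n}(u_j+1)\geq r^{2^{n-1}}\quad\text{and}\quad\sum_{j<n}\frac1{u_j+1}=\frac1r-\frac1{u_n}.$$
Let $y_1,\ldots,y_n$ be the coordinates on $\AAA^n$. For $q\in\{u_n-1,u_n,u_n+1\}$, put
$$\frb_q=(y_1^{u_1+1},\ldots,y_{n-1}^{u_{n-1}+1},y_n^q).$$
As $r\geq2$, the largest exponent here is $q$. Let $E$ have center $0$, and put $p=\ord_E(\frb_q)$. Since $k_E+1\geq\sum_j\ord_E(y_j)$, we have
\begin{equation}\label{eq_example}
\ord_E(\frm_0)\geq\frac pq\quad\text{and}\quad a_E(\AAA^n,\frb_q^{1/r})\geq p\Big(\frac1q-\frac1{u_n}\Big).
\end{equation}
Both inequalities are equalities for the toric divisor with weights proportional to $(\frac1{u_1+1},\ldots,\frac1{u_{n-1}+1},\frac1q)$. All log discrepancies lie in $\frac1r\ZZ$.

For $\fra_+=\frb_q^{1/r}$ with $q=u_n-1$, all divisors with center $0$ have positive log discrepancy. The weights $(\frac p{u_1+1},\ldots,\frac p{u_{n-1}+1},\frac pq)$, with $p=qu_n/r$, are integers and give log discrepancy $1/r$. They are therefore primitive, and they define a computing divisor with $\ord_E(\frm_0)=u_n/r\geq r^{2^{n-1}-1}$.

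For $\fra_-=\frb_q^{1/r}$ with $q=u_n+1$, we have $\frac1q-\frac1{u_n}=-\frac1{u_{n+1}}$, so the pair is not log canonical. A computing divisor has log discrepancy at most $-1/r$, hence $p\geq u_{n+1}/r$ by \eqref{eq_example}. Therefore $\ord_E(\frm_0)\geq u_n/r$ and
$$k_E+1\geq p\Big(\frac1r-\frac1{u_{n+1}}\Big)\geq\frac{u_{n+1}-r}{r^2}\geq\frac{u_n^2}{r^2}\geq r^{2^n-2}.$$

For $\fra_0=\frb_q^{1/r}$ with $q=u_n$, the minimal log discrepancy is $0$. For a computing divisor, all the inequalities leading to the second estimate in \eqref{eq_example} are equalities. In particular $p=u_n\ord_E(y_n)$, and so $k_E+1=p/r\geq u_n/r\geq r^{2^{n-1}-1}$.
\end{proof}

\end{document}
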